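\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Non-factorial complete intersection threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cynk--Rams conjecture for all but finitely many multidegrees, counted over all codimensions together: a non-factorial nodal complete intersection threefold of multidegree $d_1\le\dots\le d_c$, whose first $c-1$ equations define a fourfold with isolated singularities, has at least $\sum_{i\le j}(d_i-1)(d_j-1)$ nodes. The bound is sharp, and it holds for the total Tjurina number of arbitrary isolated singularities. If the threefold contains no plane, the bound asymptotically doubles.
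\end{abstract}

\maketitle

\section{Introduction}

Cheltsov \cite{Ch}, Cynk and Rams \cite{CR}, and Kloosterman \cite{Kl1, Kl2} have studied how singular a complete intersection threefold must be in order to carry an unexpected surface. Let $X\subset\Pp^{c+3}$ be a complex threefold with isolated singularities, cut out by forms $f_1,\dots,f_c$ of degrees $2\le d_1\le\dots\le d_c$. It is called {\it factorial} if its class group $\Cl(X)$ is generated by the hyperplane class. A smooth $X$ is factorial by the Lefschetz theorem. The simplest non-factorial example is a general $X$ containing a plane. Its singular points are nodes, and their number is
$$\nu=\sum_{i\le j}(d_i-1)(d_j-1).$$

For hypersurfaces, Cheltsov \cite{Ch} proved that a non-factorial nodal $X$ has at least $\nu=(d-1)^2$ nodes. Kloosterman \cite{Kl1} gave another proof. For $d\ge 7$ he also confirmed the prediction of Ciliberto and Di Gennaro \cite{CDG} that such an $X$ with at most $2(d-1)(d-2)$ nodes contains a plane or a quadric surface. Kosta \cite{Ko} obtained a bound in codimension two.

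In higher codimension some hypothesis is necessary, since $X$ can inherit a Weil divisor from a very singular variety containing it (Example~\ref{Ex:cone}). Cynk and Rams \cite{CR} assumed that the partial intersections $f_1=\dots=f_j=0$, $j<c$, are smooth in codimension three. They treated the threefolds which contain a smooth complete intersection surface that is not Cartier, and conjectured the bound $\nu$ for the number of nodes of a non-factorial $X$. Kloosterman \cite{Kl2} proved this bound, for threefolds ``without induced defect'', when $c=2$ or $d_c>d_1+\dots+d_{c-1}$. This leaves out, for instance, every intersection of three or more hypersurfaces of equal degree.

We prove the conjecture as soon as
$$E=\sum_{i=1}^c(d_i-1)$$
exceeds an absolute constant, with no condition on the relative sizes of the degrees. Only finitely many multidegrees have bounded $E$. We do not settle those, and for a few of them the bound fails (Example~\ref{Ex:cone}). Our result applies to arbitrary isolated singularities, with the total Tjurina number $\tau(X)$ in place of the number of nodes. We also show that for large $E$ a non-factorial $X$ with $\tau(X)<(2-\eps)\nu$ contains a plane. Similarly, if $\tau(X)<(b+1-\eps)\nu$ and $d_c\le(1-\eps)E$, then it contains a surface of degree at most $b$.

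An extra divisor class forces a relation of Cayley--Bacharach type on the singular scheme. As in \cite{Kl1, Kl2}, we pass to a hyperplane section, where the relation becomes a linear functional whose multiples span a space of dimension at most $\tau(X)$. Estimating such spaces by the theorems of Macaulay and Gotzmann is a technique from the explicit Noether--Lefschetz theory of Green \cite{Gr} and Voisin \cite{Vo}. The idea of extracting a subvariety of small degree when the degrees are large is due to Otwinowska \cite{Ot}. We add two steps which do not depend on the number of variables. A halving argument reduces the problem to a functional supported on an integral curve. On that curve the functional defines a vector bundle of rank $c+1$, and the number $\nu$ comes from the fact that a twist of this bundle is nearly trivial.

Section~\ref{S:prelim} sets up the relation and the functional. Section~\ref{S:curve} gives the estimates for functionals supported on a curve, and Section~\ref{S:construct} produces the curve. The main results, Theorem~\ref{T:main} and Theorem~\ref{T:surface}, are in Section~\ref{S:main}. We end with examples in Section~\ref{S:ex} and some remaining questions.

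\section{Preliminaries}\label{S:prelim}

\subsection{Complete intersection threefolds}\label{S:setup}

We work over $\C$ and assume $c\ge 3$. Let $f_1,\dots,f_c\in T=\C[x_0,\dots,x_{c+3}]$ be forms of degrees $2\le d_1\le\dots\le d_c$. Put $e_i=d_i-1$, so that
$$E=\sum_i e_i,\qquad \nu=\frac12\Big(E^2+\sum_i e_i^2\Big),\qquad \frac{E^2}2\le\nu\le E^2.$$
The following conditions are in force throughout the paper.

\smallskip
\noindent{\bf Assumptions:}
\begin{enumerate}
\item the scheme $X=\{f_1=\dots=f_c=0\}$ is a threefold with at most finitely many singular points;
\item the fourfold $Y=\{f_1=\dots=f_{c-1}=0\}$ has at most finitely many singular points.
\end{enumerate}
\smallskip

Assumption (2) is the case $j=c-1$ of the hypothesis of Cynk and Rams. If all the degrees are equal, it follows from (1) and Bertini's theorem after a general linear change of the $f_i$.

By (1) the threefold $X$ is normal, and its dualizing sheaf is $\omega_X=\cO_X(E-4)$. Let $\Sigma$ be its singular locus. The sheaf
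$$\cT=\mathcal Ext^1(\Omega_X,\cO_X)=\operatorname{coker}\Big(\cO_X(1)^{c+4}\xrightarrow{(\partial f_i/\partial x_k)}\bigoplus_i\cO_X(d_i)\Big)$$
is supported on $\Sigma$. Its length is the {\it total Tjurina number} $\tau(X)$. For a nodal threefold this is the number of nodes.

Choose coordinates so that $\Pp^{c+2}=\{x_0=0\}$ is a general hyperplane. It misses $\Sigma$, and the sections $X_0=X\cap\Pp^{c+2}$ and $Y_0=Y\cap\Pp^{c+2}$ are smooth. Let $S=\C[x_1,\dots,x_{c+3}]$ be the coordinate ring of the hyperplane. We keep the notation $f_i$ for the images of the equations in $S$.

\begin{Lemma}\label{L:rank}
The matrix $(\partial f_i/\partial x_k)$, $1\le i\le c$, $1\le k\le c+3$, has rank $c$ at every point of $Y_0$.
\end{Lemma}

\begin{proof}
Suppose $\sum_i y_i\nabla f_i(p)=0$ with $y\ne0$ and $p\in Y_0$. Then $y_c\neq0$, since $Y_0$ is smooth. Euler's identity gives $y_cd_cf_c(p)=0$. Hence $p$ is a singular point of $X_0$, a contradiction.
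\end{proof}

\subsection{A Cayley--Bacharach relation}

For nodal threefolds the next statement is a familiar part of the theory of the defect, see \cite{Cy, Kl2}. We give a proof which covers all isolated singularities.

\begin{Prop}\label{P:relation}
If $X$ is not factorial, then the natural map
$$\bigoplus_i T_{E-4+d_i}\to H^0(X,\cT\otimes\omega_X)$$
is not surjective.
\end{Prop}

\begin{proof}
Suppose it is surjective. By the conormal sequence
$$0\to\bigoplus_i\cO_X(-d_i)\to\Omega_{\Pp^{c+3}}|_X\to\Omega_X\to0,$$
it factors through $\Ext^1(\Omega_X,\omega_X)\to H^0(\mathcal Ext^1(\Omega_X,\omega_X))$, so the latter map is surjective too. By Serre duality and local duality, its dual is $H^2_\Sigma(X,\Omega_X)\to H^2(X,\Omega_X)$, which is therefore injective. Thus $H^1(X,\Omega_X)\to H^1(U,\Omega_U)$ is surjective, where $U=X\setminus\Sigma$.

We have $H^1(\cO_X(k))=H^2(\cO_X(k))=0$ for all $k$. The conormal and Euler sequences then show that $H^1(X,\Omega_X)$ is spanned by the hyperplane class. So the Chern class in $H^1(U,\Omega_U)$ of any Weil divisor $Z$ on $X$ is proportional to the hyperplane class, and the same is true for $Z|_{X_0}$. By the Lefschetz theorem, $X_0$ is simply connected and its hyperplane class is indivisible in $H^2(X_0,\Z)$. Hence $\cO(Z)|_{X_0}\cong\cO_{X_0}(k)$ for an integer $k$. Finally, the class group of a normal complex projective threefold injects into that of a general hyperplane section \cite[Th.~1]{RS}. Therefore $X$ is factorial.
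\end{proof}

Consider the graded $S$-module $F=\bigoplus_iS(d_i)$. Let $N\subset F$ be the submodule generated by $f_1F,\dots,f_cF$ and by the Jacobian columns
$$\theta_k=\Big(\frac{\partial f_1}{\partial x_k},\dots,\frac{\partial f_c}{\partial x_k}\Big)\in F_{-1},\qquad 1\le k\le c+3.$$
For a linear functional $\psi$ on $F_s$ and a form $a\in S_j$, let $a\psi$ denote the functional $m\mapsto\psi(am)$ on $F_{s-j}$.

\begin{Def}
An {\it admissible functional of degree $s$} is a non-zero linear functional $\psi$ on $F_s$ which vanishes on $N_s$. Its {\it annihilator} $J(\psi)\subset S$ is the ideal spanned by the forms $a$ with $a\psi=0$. Its {\it length} is $\ell(\psi)=\dim_\C S/J(\psi)$.
\end{Def}

Note that $J(\psi)$ contains all the $f_i$, and that every non-zero multiple $a\psi$ is again admissible. Also, $\dim(S/J(\psi))_j$ is the rank of the pairing $S_j\times F_{s-j}\to\C$ given by $\psi$.

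\begin{Cor}\label{C:functional}
If $X$ is not factorial, then there is an admissible functional $\varphi$ of degree at least $E-3$ with $\ell(\varphi)\le\tau(X)$.
\end{Cor}

\begin{proof}
Trivialize $\cO(1)$ near $\Sigma$ by $x_0$, and let $V_k\subset H^0(\cT)$ be the image of $\bigoplus_iT_{k+d_i}$. These subspaces increase from $0$ to $H^0(\cT)$. The sum $M=\bigoplus_kV_k/V_{k-1}$ is a graded quotient of $F/N$ of dimension $\tau(X)$. By Proposition~\ref{P:relation} we have $M_s\ne0$ for some $s\ge E-3$. Let $\varphi$ be a non-zero functional on $M_s$. For $a\in S_j$ the functional $a\varphi$ factors through $M_{s-j}$, so $\ell(\varphi)\le\dim M$.
\end{proof}

\subsection{Hilbert functions}\label{S:facts}

We will use four classical results. In the first two, $I\subset S$ is a homogeneous ideal and $h(j)=\dim(S/I)_j$.

\begin{enumerate}
\item[(a)] (Macaulay, \cite[Th.~4.2.10]{BH}.) If $j\ge1$ and $h(j)\le j$, then $h(j+1)\le h(j)$.
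\item[(b)] (Gotzmann, \cite[Th.~4.3.3]{BH}.) If $I$ is generated in degrees at most $m$ and $h(m)=h(m+1)\le m$, then $h(j)=h(m)$ for all $j\ge m$.
\item[(c)] (Hopf, \cite[Ch.~III]{ACGH}.) Let $A\times A'\to A''$ be a bilinear map of non-zero finite-dimensional complex vector spaces which has no zero divisors. Then $\dim A''\ge\dim A+\dim A'-1$.
\item[(d)] (Gruson--Lazarsfeld--Peskine, \cite{GLP}.) The ideal of an integral projective curve of degree $\delta$ is generated in degrees at most $\delta$.
\end{enumerate}

\section{Bounds for the length}\label{S:curve}

In this section we estimate $\ell(\psi)$ when $J(\psi)$ contains the ideal of an integral curve. We begin on the normalization. Let $C$ be a smooth connected projective curve of genus $g$ with a non-constant morphism to $\Pp^{c+2}$. Let $L$ be the pull-back of $\cO(1)$, let $\delta=\deg L$, and put $\cF=\bigoplus_iL^{d_i}$. We regard $f_j$ and $\theta_k$ as sections of $L^{d_j}$ and $\cF\otimes L^{-1}$.

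\begin{Prop}\label{P:bundle}
Let $\xi$ be a non-zero functional on $H^0(\cF\otimes L^s)$ which vanishes on $f_j\cdot H^0(\cF\otimes L^{s-d_j})$ and on $\theta_k\cdot H^0(L^{s+1})$ for all $j$ and $k$. Put
$$\sigma=s-\frac{2g-2}\delta,\qquad \Delta=\delta(E-1-\sigma),$$
and suppose that $\sigma>2E/3$. Then
\begin{enumerate}
\item $\Delta\ge0$;
\item $a\xi\ne0$ for every non-zero $a\in H^0(L^j)$ with $j<\sigma+1$;
\item for $k\le-2$, the sections $m\in H^0(\cF\otimes L^k)$ with $\xi(m\cdot H^0(L^{s-k}))=0$ form a space of dimension at most $\Delta$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\cK=\omega_C\otimes L^{-s}$, a line bundle of degree $-\delta\sigma$. By Serre duality $\xi$ is the class of a non-split extension
\begin{equation}\label{e:ext}
0\to\cK\to\cG\to\cF\to0.
\end{equation}
A map $m:L^{-k}\to\cF$ lifts to $\cG$ if and only if $\xi(m\cdot H^0(L^{s-k}))=0$. A map $a:\cK\to\cK\otimes L^j$ extends to $\cG$ if and only if $a\xi=0$. In particular, the Jacobian matrix lifts to a map
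$$\alpha:L^{\oplus(c+3)}\to\cG,$$
and multiplication by $f_j$ into the $i$-th summand of $\cF$ lifts to a map
$$\beta_{ij}:L^{d_i-d_j}\to\cG.$$

First we show that $C$ maps into $Y_0$. Otherwise let $r\le c-1$ be the least index such that $f_r$ is not identically zero on $C$. Since $f_r\xi=0$, multiplication by $f_r$ extends to a map $\rho:\cG\to\cK\otimes L^{d_r}$. Its kernel $\cG'$ meets $\cK$ trivially, so $\cG'\to\cF$ is injective. For degree reasons, every map $L^n\to\cG$ with $n>d_r-\sigma$ factors through $\cG'$. This applies to $\alpha$, because $e_r\le E/2<\sigma$. We claim that $\cG'\to\cF$ is surjective at every point $p\in C$.

If $f_r(p)\neq0$, then $\cG=\cK\oplus\cG'$ near $p$. If $p$ maps to $Y_0$, then the image of $\alpha$ generates $\cF$ at $p$ by Lemma~\ref{L:rank}. In the remaining case $f_j(p)\ne0$ for some $j$ with $r<j<c$. Since $e_r\le e_j\le e_c$, we have $e_r+e_j\le 2E/3<\sigma$, and so
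$$d_i-d_j\ge 2-d_j>d_r-\sigma\quad\text{for all } i.$$
Thus $\beta_{1j},\dots,\beta_{cj}$ factor through $\cG'$, and they generate $\cF$ at $p$. This proves the claim. But then $\cG'\cong\cF$ splits \eqref{e:ext}, a contradiction.

So $C$ maps into $Y_0$, and by Lemma~\ref{L:rank} the image of $\alpha$ maps onto $\cF$. If this image had rank $c$, it would split \eqref{e:ext}. Hence it has rank $c+1$, and some $c+1$ columns of $\alpha$ give an exact sequence
\begin{equation}\label{e:trivial}
0\to L^{\oplus(c+1)}\to\cG\to\mathcal Q\to0,
\end{equation}
where $\mathcal Q$ is a torsion sheaf. Its length is $\delta\big(\sum_id_i-\sigma-c-1\big)=\Delta$, which proves (1).

If $a\ne0$ and $a\xi=0$, there is a non-zero map $\cG\to\cK\otimes L^j$. By \eqref{e:trivial} there is also a non-zero map $L\to\cK\otimes L^j$, so $j-\sigma\ge1$. This proves (2). The space in (3) is the image of $H^0(\cG\otimes L^k)$. For $k\le-2$ we have $H^0(L^{k+1})=0$, and \eqref{e:trivial} gives $h^0(\cG\otimes L^k)\le\Delta$.
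\end{proof}

For a line there is no error term.

\begin{Cor}\label{C:line}
Let $E>3$, and let $\psi$ be an admissible functional of degree $s\ge E-3$. If $J(\psi)$ contains the ideal of a line $\G$, then $\G\subset X_0$ and $\ell(\psi)\ge\nu$.
\end{Cor}

\begin{proof}
Apply Proposition~\ref{P:bundle} with $C=\G$ and $\xi=\psi$. Here $\sigma=s+2\ge E-1>2E/3$, so (1) forces $s=E-3$ and $\Delta=0$. By (2), the forms of degree at most $E-1$ in $J(\psi)$ vanish on $\G$. These include all the $f_i$, since $c\ge3$ implies $d_c\le E-1$. Therefore $\G\subset X_0$. Using (2) in the degrees $j\le E-2$, and (3) in the degrees $j=s-k\ge E-1$, we get
$$\ell(\psi)\ge\sum_{j=0}^{E-2}(j+1)+\sum_{i=1}^c\sum_{t=0}^{e_i-1}(t+1)=\frac{E(E-1)}2+\sum_{i=1}^c\frac{e_i(e_i+1)}2=\nu.\qedhere$$
\end{proof}

\begin{Cor}\label{C:curve}
Let $0<\eta<1/18$, and let $\psi$ be an admissible functional of degree $s\ge(1-\eta)E$. Let $\G\subset\Pp^{c+2}$ be an integral curve of degree $\delta\le\eta E$. Suppose that $I_\G\subset J(\psi)$, with equality in degree $\delta-1$. Then equality holds in all degrees up to $(1-3\eta)E$, and
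$$\ell(\psi)\ge(1-18\eta)\,\delta\nu.$$
\end{Cor}

\begin{proof}
Let $C$ be the normalization of $\G$. A general projection of $\G$ to a plane gives finite birational extensions of graded domains
$$\C[u,v,w]/(P)\ \subset\ B=S/I_\G\ \subset\ \widetilde B=\bigoplus_jH^0(C,L^j),$$
where $P$ has degree $\delta$ and is monic in $w$. It follows that $2g-2\le\delta(\delta-3)$ and that $\dim B_j\ge\delta(j-\delta)$ for all $j\ge0$. The element $\kappa=\partial P/\partial w\in B_{\delta-1}$ is non-zero and satisfies $\kappa\widetilde B\subset B$, since the derivative of the minimal polynomial lies in the conductor \cite[Th.~12.1.1]{HS}.

The functional $\psi$ factors through $(F\otimes_S B)_s$. Define a functional $\xi$ on $H^0(\cF\otimes L^{s-\delta+1})$ by $\xi(m)=\psi(\kappa m)$. It is non-zero because $\kappa\psi\ne0$, and it has the vanishing properties required in Proposition~\ref{P:bundle}. Its invariants satisfy
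$$\sigma\ge s-2\delta+4>(1-3\eta)E>2E/3,\qquad\Delta\le3\eta\delta E.$$

If $a\in B_j$ and $a\psi=0$, then $a\xi=0$. So part (2) of the proposition shows that $(S/J(\psi))_j=B_j$ for $j\le s-2\delta$, which gives the first assertion. These degrees contribute at least
$$\delta\sum_{j=\delta}^{s-2\delta}(j-\delta)\ge\frac\delta2(s-3\delta)^2\ge\delta\Big(\frac{E^2}2-4\eta E^2\Big)$$
to $\ell(\psi)$.

Now let $-d_c\le k\le-2$. If $m\in(F\otimes_S B)_k$ satisfies $\psi(mB_{s-k})=0$, then $\xi(m\widetilde B_{s-\delta+1-k})=0$. By part (3),
$$\dim(S/J(\psi))_{s-k}\ge\sum_i\dim B_{d_i+k}-\Delta.$$
Summing over these $e_c$ values of $k$, we obtain a further contribution of at least
$$\delta\sum_{i=1}^c\sum_{t=0}^{e_i-1}(t-\delta)-e_c\Delta\ge\delta\Big(\frac12\sum_ie_i^2-2\eta E^2-3\eta E^2\Big).$$
Altogether $\ell(\psi)\ge\delta(\nu-9\eta E^2)\ge(1-18\eta)\delta\nu$.
\end{proof}

\section{Constructing the curve}\label{S:construct}

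Here we show that a functional of length $O(E^2)$ has a multiple, of nearly the same degree, to which Corollary~\ref{C:curve} applies. Put $D=\lfloor E^{9/10}\rfloor$.

\begin{Def}
An admissible functional $\psi$ is {\it prime} if, for any forms $a,a'$ of degrees at most $D$, the equality $aa'\psi=0$ implies $a\psi=0$ or $a'\psi=0$.
\end{Def}

\begin{Lemma}\label{L:halving}
Let $\varphi$ be an admissible functional of degree $s$. Then there are an integer $t\ge0$ and a prime admissible functional $\psi$ of degree at least $s-tD$ such that $2^t\ell(\psi)\le\ell(\varphi)$.
\end{Lemma}

\begin{proof}
If $\varphi$ is prime, take $t=0$. Otherwise there are forms $a,a'$ of degrees at most $D$ such that $a\varphi\ne0$, $a'\varphi\ne0$, and $aa'\varphi=0$. Let $R=S/J(\varphi)$. Then $\ell(a\varphi)=\dim aR$ and $\ell(a'\varphi)=\dim a'R$. The subspace $a'R$ lies in the kernel of multiplication by $a$ on $R$, so
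$$\ell(a\varphi)+\ell(a'\varphi)\le\ell(\varphi).$$
One of these two admissible functionals has length at most $\ell(\varphi)/2$, and its degree is at least $s-D$. The lemma follows by induction on the length.
\end{proof}

\begin{Prop}\label{P:curve}
Fix $K>0$, and let $E$ be sufficiently large in terms of $K$ only. Let $\psi$ be a prime admissible functional with $\ell(\psi)\le KE^2$. Then there is an integral curve $\G\subset\Pp^{c+2}$ of degree $\delta\le E^{1/4}$ such that $I_\G\subset J(\psi)$, with equality in degree $\delta-1$.
\end{Prop}

\begin{proof}
Write $J=J(\psi)$ and $R=S/J$. If $\dim R_1\le2$, then $J$ contains the ideal of a line and we are done. Assume $\dim R_1\ge3$. We refer to the statements (a)--(d) of Section~\ref{S:facts}. All implied constants depend only on $K$.

Since $\psi$ is prime, (c) shows that $\dim R_j$ is strictly increasing for $0\le j\le D$. Moreover, for every linear form $u\notin J$ and $1\le j\le D$ we have
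$$h(j):=\dim(R/uR)_j=\dim R_j-\dim R_{j-1}\ge1.$$
In particular, these values do not depend on $u$. Let $n=\lfloor D/4\rfloor$. By monotonicity,
\begin{equation}\label{e:small}
\dim R_j\le KE^2/n=O(E^{11/10})\quad\text{for } j\le3n.
\end{equation}
Hence some $j_1$ with $n<j_1\le2n$ has $h(j_1)\le KE^2/n^2=O(E^{1/5})$. For large $E$ this is less than $n$, so by (a) the function $h$ is non-increasing from $j_1$ on. As it stays positive up to degree $D$, there is an $m$ with $j_1\le m<3n$ and
$$h(m)=h(m+1)=O(E^{1/5}).$$

Let $I$ be the ideal generated by the elements of $J$ of degree at most $m$. The Hilbert function of $S/(I,u)$ equals $h(m)$ in degree $m$. In degree $m+1$ it is at least $h(m+1)$, and at most $h(m)$ by (a). By (b), the hyperplane $u=0$ meets the scheme defined by $I$ in a finite scheme of length $h(m)\ge1$. This holds for general $u$, so $I$ defines a scheme of dimension one and degree $h(m)$. Let $\G$ be a one-dimensional irreducible component with its reduced structure. Its degree $\delta$ is $O(E^{1/5})$, and
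\begin{equation}\label{e:contain}
J_j\subset(I_\G)_j\quad\text{for }j\le m.
\end{equation}

It remains to prove $I_\G\subset J$. By (d) it suffices to consider a form $q\in I_\G$ of degree $\gamma\le\delta$. Choose linear forms $u,v$ whose ratio is non-constant on $\G$. The polynomials $P(U,V,Z)$ of weighted degree $m$, with weights $1,1,\gamma$, form a space of dimension at least $m^2/(2\gamma)$. This number is bounded below by a positive multiple of $E^{8/5}$, so by \eqref{e:small} some non-zero $P$ satisfies $P(u,v,q)\in J$. Write $P=Z^iP_1$ with $P_1(U,V,0)\ne0$. The form $P_1(u,v,q)$ does not vanish identically on $\G$, so it is not in $J$, by \eqref{e:contain}. Since $\psi$ is prime and $m\le D$, we conclude that $i\ge1$ and $q\in J$.
\end{proof}

\section{Bounds for the singular locus}\label{S:main}

The next lemma takes us from curves in hyperplane sections back to surfaces in $X$.

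\begin{Lemma}\label{L:sweep}
Let $E>b+1$. If a general hyperplane section of $X$ contains an integral curve of degree at most $b$, then $X$ contains a surface of degree at most $b$.
\end{Lemma}

\begin{proof}
The complete integral curves of degree at most $b$ in $X\setminus\Sigma$ form a bounded family. Suppose their union is dense. Then adjunction in a covering family gives a curve of degree $\delta\le b$ whose geometric genus satisfies $2g-2\ge(E-4)\delta$. This contradicts $2g-2\le\delta(\delta-3)$. Thus all these curves lie in a closed subset $Z\subset X$ of dimension at most two.

A general hyperplane misses $\Sigma$ and contains no component of $Z$. By Bertini's theorem it cuts each two-dimensional component of $Z$ in an integral curve of the same degree. The curve given by the hypothesis is one of these.
\end{proof}

\begin{Th}\label{T:main}
There is an absolute constant $E_0$, and for every $0<\eps<1$ a constant $E_1(\eps)$, with the following property. Let $X$ be a non-factorial threefold satisfying assumptions (1)--(2).
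\begin{enumerate}
\item If $E\ge E_0$, then
$$\tau(X)\ge\sum_{i\le j}(d_i-1)(d_j-1).$$
In particular, if $X$ is nodal, then it has at least this many nodes.
\item If $E\ge E_1(\eps)$ and $\tau(X)<(2-\eps)\nu$, then $X$ contains a plane.
\end{enumerate}
\end{Th}

\begin{proof}
We allow a parameter $b\ge1$ for later use. Suppose that
\begin{equation}\label{e:few}
\tau(X)<(b+1-\eps)\nu,
\end{equation}
and that $E$ is large in terms of $b$ and $\eps$. Put $\eta=\eps/(18(b+1))$. Fix a general hyperplane. Take $\varphi$ from Corollary~\ref{C:functional}, and then $t$ and $\psi$ from Lemma~\ref{L:halving}. We have
$$2^t\ell(\psi)\le\ell(\varphi)\le\tau(X)\le(b+1)E^2.$$
Hence $t\le\log_2((b+1)E^2)$, and the degree of $\psi$ is at least $E-3-tD\ge(1-\eta)E$. Proposition~\ref{P:curve} provides a curve $\G$ of degree $\delta\le E^{1/4}\le\eta E$ to which Corollary~\ref{C:curve} applies. We get
$$2^t\delta\,(1-18\eta)\nu\le\tau(X)<(b+1)(1-18\eta)\nu,$$
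and therefore
\begin{equation}\label{e:degree}
2^t\delta\le b.
\end{equation}

Now let $b=1$. Then $t=0$ and $\delta=1$. So $\psi$ has degree at least $E-3$, and $J(\psi)$ contains the ideal of a line. By Corollary~\ref{C:line} this line lies in $X_0$, and $\tau(X)\ge\ell(\psi)\ge\nu$. The hyperplane was general, so Lemma~\ref{L:sweep} gives (2). For (1) take $\eps=1/2$. If \eqref{e:few} holds, we have just shown that $\tau(X)\ge\nu$. If it fails, then $\tau(X)\ge3\nu/2$.
\end{proof}

When the largest degree does not dominate, the same argument characterizes factoriality far beyond the threshold $\nu$.

\begin{Th}\label{T:surface}
Fix an integer $b\ge1$ and $0<\eps<1$, and let $E$ be sufficiently large in terms of $b$ and $\eps$. Let $X$ satisfy assumptions (1)--(2), and suppose that
$$d_c\le(1-\eps)E,\qquad\tau(X)<(b+1-\eps)\nu.$$
Then $X$ is factorial if and only if it contains no surface of degree at most $b$.
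\end{Th}

\begin{proof}
If $X$ is factorial, then every surface in $X$ has degree at least $d_1\cdots d_c>E>b$. Suppose $X$ is not factorial, and construct $\psi$ and $\G$ as in the previous proof. By \eqref{e:degree} the degree of $\G$ is at most $b$. The forms $f_i$ lie in $J(\psi)$ and have degrees at most $(1-\eps)E\le(1-3\eta)E$. By Corollary~\ref{C:curve} they vanish on $\G$. Thus $\G\subset X_0$, and Lemma~\ref{L:sweep} applies.
\end{proof}

\section{Examples}\label{S:ex}

The following standard constructions (compare \cite{CR, Kl2}) show that the constants in Theorem~\ref{T:main} are optimal, and explain the role of the hypotheses.

\begin{Ex}
Let $Z$ be a smooth surface of degree $b\le d_1$ in a linear subspace $\Pp^3\subset\Pp^{c+3}$, and let the $f_i$ be general forms vanishing on $Z$. Then $Y$ is smooth and $X$ is nodal. The nodes are the points of $Z$ at which the map of normal bundles
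$$\cO_Z(1)^{c}\oplus\cO_Z(b)\to\bigoplus_i\cO_Z(d_i)$$
drops rank. Twist by $\cO_Z(-1)$ and apply the Porteous formula. The number of nodes is $b$ times the coefficient of $z^2$ in $(1+(b-1)z)/\prod_i(1+e_iz)$, that is,
$$b\big(\nu-(b-1)E\big).$$
For $b=1$ we get exactly $\nu$ nodes, so part (1) of Theorem~\ref{T:main} is sharp. For $b=2$ we get $2\nu-2E=(2-o(1))\nu$ nodes, which accounts for the factor $2$ in part (2).
\end{Ex}

\begin{Ex}
Let all the degrees be equal to $d$, so that assumption (2) can always be arranged. If $c(d-1)\ge E_0$, then every nodal complete intersection of $c$ hypersurfaces of degree $d$ in $\Pp^{c+3}$ with fewer than
$$\binom{c+1}2(d-1)^2$$
nodes is factorial. This covers large $d$ in any codimension $c\ge3$, and also intersections of many quadrics.
\end{Ex}

\begin{Ex}\label{Ex:cone}
Let one of the equations be a quadric of rank four, and let the others be general. The quadric is singular along a linear space $\Pp^{c-1}$. The number of nodes of $X$ is the product of the other degrees, and the rulings of the quadric make $X$ non-factorial.

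For the multidegree $(2,2,d)$ this gives $2d$ nodes, while $\nu=d^2+2$. Here $Y$ is singular along a conic. Thus assumption (2) cannot be dropped.

For an intersection of $c$ quadrics we may take the special quadric to be $f_c$. Then $Y$ is smooth, and $X$ has $2^{c-1}$ nodes. This is less than $\nu=c(c+1)/2$ when $c=3$ or $c=4$. Thus Theorem~\ref{T:main} needs some lower bound on $E$.
\end{Ex}

\section{Conclusion and further work}

Outside a finite set of multidegrees, $\nu$ is the least total Tjurina number of a non-factorial complete intersection threefold satisfying assumptions (1)--(2), and every threefold which attains it contains a plane.

The constant $E_0$ is effective, but the value given by Section~\ref{S:construct} is very large. We have not determined the exact list of exceptional multidegrees. Since Corollary~\ref{C:line} holds for every $E>3$, what is missing is a good estimate, for small $E$, of the length of a functional that is not supported on a line.

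It would also be interesting to remove the condition $d_c\le(1-\eps)E$ from Theorem~\ref{T:surface}. Without it our argument still produces a curve of degree at most $b$ in $Y_0$, but for $b\ge2$ it does not show that this curve lies in $X_0$.

\end{document}
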